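\documentclass[11pt,notitlepage]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage{a4wide}
\usepackage{parskip}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ba}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{W^{1,p}_0(\Om)}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{The sharp exponent for global multiplicity in singular problems\\ with unbalanced and critical growth}
\author{Claude}
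\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the singular and critical problem
\[
-\Delta_pu-\ba\Delta_qu=\la u^{-\de}+u^{p^*-1},\quad u>0\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om,
\]
in a smooth bounded domain of $\R^n$, with $1<q<p<n$, $0<\de<1$ and $\ba>0$. Let $\La^*$ be the threshold of existence. If $q<p-1+p/n$, we obtain two solutions for every $\la\in(0,\La^*)$, with no restriction on $p$ or $\ba$. The same holds for the $p$-Laplacian ($\ba=0$) for all $1<p<n$. The condition on $q$ is sharp: if $q\ge p-1+p/n$ and $\Om$ is star-shaped, the solution is unique for small $\la$. In this range a second solution still exists for $\la$ near $\La^*$. Under mild additional assumptions we also find the exact order of the interval of uniqueness as $\ba\to0$.

\medskip
\noindent\textbf{Key words:} $(p,q)$-Laplacian, singular nonlinearity, critical exponent, global multiplicity, uniqueness, Pohozaev identity.

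\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35A02, 35B33, 35J20, 35J75, 35J92
\end{abstract}

\section{Introduction}

This paper deals with the number of solutions of a Dirichlet problem in which three effects compete:\\
(i) a \emph{singular} reaction, which produces a local minimizer of the energy;\\
(ii) a \emph{critical} reaction, which allows a concentrating bubble to be placed on this minimizer;\\
(iii) an operator with \emph{unbalanced growth}, whose lower order part makes concentration more expensive.\\
We determine exactly when the third effect can destroy the second solution created by the first two.

Energies with unbalanced growth go back to Marcellini \cite{Mar} and Zhikov \cite{Zh}. The problem studied here is
\[
(P_\la)\quad\left\{\begin{aligned}
-\Delta_pu-\ba\Delta_qu&=\la u^{-\de}+u^{p^*-1},\quad u>0&&\text{in }\Om,\\
u&=0&&\text{on }\pa\Om.
\end{aligned}\right.
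\]
Throughout, $\Om\subset\R^n$ is a smooth bounded domain, $1<q<p<n$, $p^*=\frac{np}{n-p}$, $0<\de<1$, $\la>0$ and $\ba\ge0$. Let $\La^*$ be the supremum of those $\la$ for which $(P_\la)$ is solvable. \emph{Global multiplicity} means that there are at least two solutions for every $\la\in(0,\La^*)$, as in the concave-convex problem of Ambrosetti, Brezis and Cerami \cite{ABC}.

The theory of singular equations starts with Crandall, Rabinowitz and Tartar \cite{CRT}. For the Laplacian with a singular and a critical term, Hirano, Saccon and Shioji \cite{HSS} found two solutions for small $\la$, and Haitao \cite{Hai} proved global multiplicity. Giacomoni, Schindler and Tak\'a\v c \cite{GST} extended the latter result to the $p$-Laplacian when $p\in(\frac{2n}{n+2},2]\cup(\frac{3n}{n+3},3)$. Restrictions of this kind come from the energy expansions of Garc\'ia Azorero and Peral \cite{GP}.

Problem $(P_\la)$ with $\ba>0$ was studied by Kumar, R\u adulescu and Sreenadh \cite{KRS}, whose paper is our starting point. They showed that a solution exists exactly when $\la\le\La^*$. For arbitrary $\ba>0$ they obtained a second solution \cite[Theorem 2.5]{KRS} when $\la$ is small and
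\begin{equation}\label{old}
\frac{2n}{n+2}<p<3,\qquad \max\{1,p-1\}<q<p-1+\frac pn,\qquad q\ne\frac{n(p-1)}{n-1}.
\end{equation}
For other exponents they required $\ba$ to be small as well.

Global multiplicity for singular $(p,q)$-equations with \emph{subcritical} growth is due to Papageorgiou, R\u adulescu and Repov\v s \cite{PRR}; see also \cite{PW}. Giacomoni, Kumar and Sreenadh \cite{GKS} established regularity up to the boundary and a theorem on Sobolev versus H\"older minimizers. The Brezis--Nirenberg problem for the $(p,q)$-Laplacian is treated in \cite{CMP,HPS}. Similar difficulties arise when $-\Delta_q$ is replaced by a nonlocal operator. There, Biagi and Vecchi \cite{BV} and Bhakta, Biswas and Das \cite{BBD} work with a small coefficient, while the global multiplicity theorem of Dhanya and Pramanik \cite{DP} for the singular critical problem requires, among other conditions, $2\le p<3$.

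We remove the smallness of $\la$ and all the conditions in \eqref{old} except $q<p-1+p/n$, and we prove that this last condition is necessary. To our knowledge, no case of failure of global multiplicity for $(P_\la)$ was known.

\section{Main results}

We write $\|u\|=\|\na u\|_p$ and $d(x)=\dist(x,\pa\Om)$, and denote by $S$ the best constant in $S\|u\|_{p^*}^p\le\|u\|^p$. Integrals with no domain indicated are over $\Om$. Set
\[
g(s)=s^{p-1}+\ba s^{q-1},\quad G(s)=\frac{s^p}p+\ba\frac{s^q}q,\quad A(\xi)=g(|\xi|)\frac{\xi}{|\xi|},\quad \LL u=-\dv A(\na u).
\]
A \emph{solution} of $(P_\la)$ is a function $u\in\W$, positive a.e., such that for all $\phi\in\W$ we have $u^{-\de}\phi\in L^1(\Om)$ and
\[
\int A(\na u)\cdot\na\phi=\int(\la u^{-\de}+u^{p^*-1})\phi .
\]
Let $\nu$ be the outer normal. We call $\Om$ \emph{star-shaped} if, after a translation, $x\cdot\nu\ge0$ on $\pa\Om$, and \emph{strictly star-shaped} if $x\cdot\nu>0$ there. The dividing exponent is
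\[
q_c:=p-1+\frac pn .
\]

\begin{Theorem}\label{thm1}
Assume that $q<q_c$ and $\ba>0$, or that $\ba=0$. Then $(P_\la)$ has at least two solutions for every $\la\in(0,\La^*)$.
\end{Theorem}

\begin{Theorem}\label{thm2}
Let $q\ge q_c$ and $\ba>0$, and let $\Om$ be star-shaped. Then there is $\la_0\in(0,\La^*)$ such that $(P_\la)$ has exactly one solution for every $\la\in(0,\la_0)$.
\end{Theorem}

Thus, in any star-shaped domain and for any $\ba>0$, \emph{global multiplicity holds if and only if $q<q_c$}. The next result shows that uniqueness never persists up to $\La^*$, and that Theorem \ref{thm2} needs a geometric hypothesis.

\begin{Theorem}\label{thm3}
For all $q\in(1,p)$ and $\ba>0$ there is $\la_1\in[0,\La^*)$ such that $(P_\la)$ has at least two solutions for every $\la\in(\la_1,\La^*)$. If $\Om$ is an annulus, one can take $\la_1=0$.
\end{Theorem}

Our last theorem locates the transition from one to two solutions for small $\ba$. For $q\ge q_c$ put
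\[
\theta=\frac{n(q-q_c)}{n-p},\qquad \sigma=1+(p-1)\theta,\qquad \kappa=\frac{p-1+\de}{\sigma}.
\]

\begin{Theorem}\label{thm4}
Let $q\ge q_c$. There are $c_*,C_*>0$, depending only on $n,p,q,\de,\Om$, such that for all $\ba\in(0,1]$:
\begin{enumerate}
\item[(i)] $(P_\la)$ has at least two solutions if $C_*\ba^\kappa\le\la<\La^*$;
\item[(ii)] $(P_\la)$ has exactly one solution if $0<\la\le c_*\ba^\kappa$, provided that $\Om$ is strictly star-shaped and $1-\de<\frac{n(p-1)}{n-p}$.
\end{enumerate}
\end{Theorem}

The last inequality holds automatically when $p\ge\frac{2n}{n+1}$.

In \cite[Theorem 2.4]{KRS}, two solutions are asserted for all small $\la$ and all $\ba$ below a bound that is stated independently of $\la$. By Theorem \ref{thm2}, this bound must in general depend on $\la$ when $q\ge q_c$. Indeed, in \cite[Lemmas 5.3 and 5.6]{KRS} it is a power of a concentration parameter whose admissible size depends on $\la$. Theorem \ref{thm4} quantifies the dependence.

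The exponent $q_c$ has a simple meaning. A bubble of height $1/\mu$ placed on a positive solution lowers the energy by an amount of order $\mu$, while the integral of the $q_c$-th power of its gradient is also of order $\mu$. For multiplicity we follow the mountain pass scheme of \cite{BN,ABC}, but cut the bubble off where its gradient becomes comparable with that of the first solution. Crude inequalities, valid for every $p$, then suffice. Cut-offs on shrinking balls were used for bubbles placed on the zero solution in \cite{CMP,HPS}.

For uniqueness we compare an arbitrary solution with the minimal one through the Pohozaev identity. This idea is known for supercritical semilinear problems; see Schaaf \cite{Sch} and Dolbeault and Sta\'nczy \cite{DS}. Here the growth is only critical and the operator is nonlinear, so two further estimates are needed. They are Lemmas \ref{maximal} and \ref{linear}.

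Section 3 contains estimates that are uniform in $\la$ and $\ba$. Section 4 sets up the variational framework. Theorems \ref{thm1}, \ref{thm3} and \ref{thm4}(i) are proved in Section 5, and Theorems \ref{thm2} and \ref{thm4}(ii) in Section 6. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $n,p,q,\de,\Om$.

\section{Uniform regularity results}

Define $t>0$ by $\la=t^\de g(t)$, and set
\[
\ga=\frac{\ba t^{q-1}}{g(t)}\in[0,1),\qquad g_t(s)=\frac{g(ts)}{g(t)}=(1-\ga)s^{p-1}+\ga s^{q-1},\qquad \om=\frac{t^{p^*-1}}{g(t)}\le t^{p^*-p}.
\]
Let $G_t,A_t,\LL_t$ be built from $g_t$ as $G,A,\LL$ are built from $g$. Then $u=tv$ solves $(P_\la)$ if and only if
\[
(\tilde P_t)\qquad \LL_tv=v^{-\de}+\om v^{p^*-1},\quad v>0\ \text{ in }\Om,\qquad v=0\ \text{ on }\pa\Om .
\]
Note that $g_t(s)$ lies between $s^{p-1}$ and $s^{q-1}$, and that $q-1\le sg_t'(s)/g_t(s)\le p-1$. We use Hardy's inequality $\|\phi/d\|_p\le C\|\phi\|$ and the following known facts.

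\begin{Lemma}\label{known}
\begin{enumerate}
\item[(a)] {\rm(\cite[Theorem 2.1]{KRS}, \cite[Lemma A.6]{GST})} Every solution of $(P_\la)$ is bounded.
\item[(b)] {\rm(\cite[Theorem 1.7]{Lie})} If $z\in W^{1,p}(B_1)$ and $|z|+|\LL_tz|\le M$, then $\|z\|_{C^{1,\al}(\ov B_{1/2})}\le C(n,p,q,M)$, where $\al=\al(n,p,q)\in(0,1)$.
\item[(c)] {\rm(\cite[Theorem 1.7]{GKS})} If $z\in\W$, $0\le z\le Md$ and $0\le\LL_tz\le Md^{-\de}$ for some $M$, then $z\in C^1(\ov\Om)$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{barrier}
There is $c_0>0$, with $c_0d\le1$, such that the following holds for $z\in\W$ with $\LL_tz=f\ge0$.
\begin{enumerate}
\item[(i)] If $f\ge1$ on $\{z<1\}$, then $z\ge c_0d$.
\item[(ii)] If $z>0$ and $z^{-\de}\le f\le Kz^{-\de}$, then $z\in C^1(\ov\Om)$ and, with $C$ depending also on $K$,
\begin{equation}\label{reg}
z\le Cd,\qquad|\na z|\le C,\qquad|\na z(x)-\na z(y)|\le C\Big(\frac{|x-y|}{d(x)}\Big)^\al\ \text{ if }|x-y|\le\frac{d(x)}4 .
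\end{equation}
\end{enumerate}
In particular, every solution $u$ of $(P_\la)$ belongs to $C^1(\ov\Om)$ and satisfies $u\ge c_0td$.
\end{Lemma}

\begin{proof}
Let $\rho\le1$ be a radius for the interior and exterior ball conditions.

(i) We have $z\ge0$. In a ball $B_\rho(y)\subset\Om$, the function $\psi(x)=\int_{|x-y|}^\rho g_t^{-1}(s/n)\,ds$ satisfies $\LL_t\psi=1$ and $c(\rho-|x-y|)\le\psi\le1$. Testing with $(\psi-z)_+$ gives $z\ge\psi$. Every $x\in\Om$ lies in such a ball with $\rho-|x-y|=\min\{\rho,d(x)\}$, and (i) follows.

(ii) Fix $x\in\Om$ and an exterior ball $B_\rho(y)$ at a boundary point nearest to $x$. Let $D$ be the diameter of $\Om$. On $\Om$ the function $s=|\cdot-y|-\rho$ satisfies $d\le s\le D$. Define $\psi=\psi(s)$ by
\[
\psi(0)=0,\qquad(\rho+s)^{n-1}g_t(\psi'(s))=N(2D^{1-\de}-s^{1-\de}).
\]
For a large $N$ independent of $\ga$, we have $1\le\psi'\le C$ and
\[
\LL_t\psi=N(1-\de)(\rho+s)^{1-n}s^{-\de}\ge K\psi^{-\de}.
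\]
Testing with $(z-\psi)_+$ gives $z\le\psi$, so $z(x)\le Cd(x)$. By (i), $f\le Cd^{-\de}$. Lemma \ref{known}(b), applied to $\xi\mapsto z(x+r\xi)/r$ with $r=d(x)/2$, gives the rest of \eqref{reg}, and Lemma \ref{known}(c) gives $z\in C^1(\ov\Om)$.

Finally, by Lemma \ref{known}(a), $u/t$ satisfies the hypothesis of (ii) for some $K$.
\end{proof}

\begin{Lemma}\label{minimal}
\begin{enumerate}
\item[(i)] There is $t_0>0$, independent of $\ba$, such that for $t\le t_0$ problem $(\tilde P_t)$ has a solution $v_0$ which satisfies \eqref{reg} with a uniform constant and lies below every other solution.
\item[(ii)] If $(P_\la)$ has a solution, then $t^{p^*-1}\le Cg(t)$.
\end{enumerate}
Consequently $0<\La^*<\infty$, and $c\le\La^*\le C$ when $\ba\le1$.
\end{Lemma}

\begin{proof}
(i) Let $h(s)=s^{-\de}\min\{1+\om s^{p^*-1+\de},2\}$. The right side of the equation $\LL_tz=h(\max\{z,c_0d\})$ is bounded by $Cd^{-\de}$, so minimizing its energy gives a solution $v_0\in\W$. By Lemma \ref{barrier}, $v_0\ge c_0d$ and \eqref{reg} holds with $K=2$. In particular $v_0\le M$ for a uniform $M$.

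For small $t$, the function $s^{-\de}+\om s^{p^*-1}$ coincides with $h$ on $(0,M]$ and is decreasing there. Hence $v_0$ solves $(\tilde P_t)$. If $v$ is any solution, testing both equations with $(v_0-v)_+$ gives $v\ge v_0$.

(ii) Fix $\eta\in C_c^\infty(\Om)$ with $0\le\eta\le1$ and $\eta\not\equiv0$. Testing with $\eta^p/g(u)$, we get
\[
\int\eta^p\frac{u^{p^*-1}}{g(u)}\le\int\frac{\eta^{p-1}g(|\na u|)}{g(u)}\Big(p|\na\eta|-(q-1)\frac{\eta|\na u|}{u}\Big).
\]
Where the bracket is positive we have $\eta|\na u|\le Cu$, so that $\eta^{p-1}g(|\na u|)\le g(\eta|\na u|)\le Cg(u)$. Thus the right side is at most $C$. Since $s^{p^*-1}/g(s)$ is increasing and $u\ge c_0td$, the left side is at least $c\,t^{p^*-1}/g(t)$.
\end{proof}

\section{The truncated functional}

Fix $\la\in(0,\La^*)$, and put $\ul u=c_0td$ and $\Sigma=\frac1nS^{n/p}$. For $\la'\ge\la$ and $v\in\W$ define
\[
J_{\la'}(v)=\int G(|\na v|)-\la'\Psi(v)-\frac1{p^*}\int v_+^{p^*},\qquad\Psi(v)=\int\!\!\int_0^{v(x)}\max\{s,\ul u(x)\}^{-\de}\,ds\,dx .
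\]
We write $J=J_\la$. By Hardy's inequality and dominated convergence, $\Psi$ is of class $C^1$ and
\begin{equation}\label{Psi}
|\Psi(v)|+|\langle\Psi'(v),v\rangle|\le Ct^{-\de}\|v\|.
\end{equation}
Moreover, $v_k\rightharpoonup v$ implies $\Psi(v_k)\to\Psi(v)$ and $\Psi'(v_k)\to\Psi'(v)$. By Lemma \ref{barrier}(i), every critical point of $J_{\la'}$ lies above $\ul u$, and therefore solves $(P_{\la'})$. We also note that
\begin{equation}\label{AR}
p^*J_{\la'}(v)-\langle J_{\la'}'(v),v\rangle\ge\Big(\frac{p^*}p-1\Big)\|v\|^p-C\la't^{-\de}\|v\|.
\end{equation}

\begin{Lemma}\label{PS}
A Palais--Smale sequence $\{v_k\}$ of $J_{\la'}$ at a level $e$ has a subsequence that converges weakly to a critical point $v$. If $e<J_{\la'}(v)+\Sigma$, the convergence is strong.
\end{Lemma}

\begin{proof}
By \eqref{AR} the sequence is bounded, so we may assume $v_k\to v$ weakly and a.e. As in \cite{BM}, we test with the truncation of $v_k-v$ at height $1$. It tends to zero weakly in $\W$ and strongly in every $L^s(\Om)$ with $s<\infty$, so
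\[
\int_{\{|v_k-v|<1\}}\big(A(\na v_k)-A(\na v)\big)\cdot\na(v_k-v)\to0 .
\]
Along a subsequence, $\na v_k\to\na v$ a.e., hence also in $L^q(\Om)$, and $J_{\la'}'(v)=0$. We may assume $\|v_k-v\|^p\to l$. The Brezis--Lieb lemma and the relations $\langle J_{\la'}'(v_k),v_k\rangle\to0=\langle J_{\la'}'(v),v\rangle$ give
\[
\int(v_k-v)_+^{p^*}\to l,\qquad e=J_{\la'}(v)+\frac ln .
\]
Since $Sl^{p/p^*}\le l$, either $l=0$ or $l\ge S^{n/p}$.
\end{proof}

The next proof adapts a splitting used for the Laplacian by Alama \cite{Al} and Haitao \cite{Hai}. It needs no strong comparison principle.

\begin{Proposition}\label{locmin}
The functional $J$ has a local minimizer $u_\la$ in $\W$, with $J(u_\la)\le0$ and $\|u_\la\|^{p-1}\le Cg(t)$.
\end{Proposition}

\begin{proof}
Let $\bar u$ solve $(P_{\bar\la})$ for some $\bar\la>\la$. Then $\bar u\in C^1(\ov\Om)$ and $\bar u\ge\ul u$. On $\{v\le\bar u\}$ the functional $J$ is coercive and weakly lower semicontinuous. Let $u_\la$ be a minimizer on this set, so that $J(u_\la)\le J(0)=0$. For $v\in\W$ and $w=(v-\bar u)_+$ we have
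\[
J(v)=J(\min\{v,\bar u\})+J(\bar u+w)-J(\bar u)\ge J(u_\la)+J(\bar u+w)-J(\bar u).
\]
Set $\mathcal D=G(|\na\bar u+\na w|)-G(|\na\bar u|)-A(\na\bar u)\cdot\na w\ge0$. The equation for $\bar u$ gives
\[
J(\bar u+w)-J(\bar u)\ge\int\mathcal D+\int\!\!\int_0^{w}\Big[(\bar\la-\la)\bar u^{-\de}+\bar u^{p^*-1}-(\bar u+s)^{p^*-1}\Big]ds\,dx .
\]
The constants $k,c_i,C_i>0$ below may depend on $\bar u,\bar\la,\la$. As $\bar u$ is bounded, we can choose them so that the bracket is at least $c_1$ for $0\le s\le2k$, and hence at least $c_1-C_1(s-k)_+^{p^*-1}$ for all $s\ge0$. As $\na\bar u$ is bounded, $\mathcal D\ge\frac1{2p}|\na w|^p-C_2$. Together with $\mathcal D\ge0$, this yields $\mathcal D+c_1k\ge c_2|\na w|^p$. With $z=(w-k)_+$ we conclude that
\[
J(\bar u+w)-J(\bar u)\ge c_2\|z\|^p-C_1\|z\|_{p^*}^{p^*}\ge\|z\|_{p^*}^p\big(c_2S-C_1\|z\|_{p^*}^{p^*-p}\big).
\]
Since $0\le z\le|v-u_\la|$, this is nonnegative when $v$ is close to $u_\la$. So $u_\la$ is a local minimizer, and the bound on its norm follows from \eqref{AR}.
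\end{proof}

Let $\mathcal W$ be the connected component of the open set $\{J<J(u_\la)+\Sigma\}$ that contains $u_\la$. It is open and path connected.

\begin{Proposition}\label{well}
If $u_\la$ is the only solution of $(P_\la)$, then $J\ge J(u_\la)$ on $\mathcal W$.
\end{Proposition}

\begin{proof}
By Lemma \ref{PS}, every Palais--Smale sequence of $J$ at a level below $J(u_\la)+\Sigma$ converges strongly to $u_\la$. Choose $\rho>0$ such that $J(v)\ge J(u_\la)$ for $\|v-u_\la\|\le2\rho$. The infimum of $J$ on the sphere $\|v-u_\la\|=\rho$ is larger than $J(u_\la)$. Otherwise Ekeland's principle would give a Palais--Smale sequence at the level $J(u_\la)$ with $\|v_k-u_\la\|\to\rho$.

Suppose that $J(v)<J(u_\la)$ for some $v\in\mathcal W$. The mountain pass theorem then gives a Palais--Smale sequence at a level in $(J(u_\la),J(u_\la)+\Sigma)$. It cannot converge to $u_\la$, a contradiction.
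\end{proof}

\section{Multiplicity results}

\subsection{The energy estimate}

Let $U(x)=c_{n,p}(1+|x|^{p/(p-1)})^{-(n-p)/p}$ be the Aubin--Talenti function, normalized by $-\Delta_pU=U^{p^*-1}$. For $\mu>0$ let $U_\mu(x)=\mu^{-1}U(\mu^{-p/(n-p)}x)$. Then
\begin{equation}\label{U1}
\int_{\R^n}|\na U_\mu|^p=\int_{\R^n}U_\mu^{p^*}=S^{n/p},\qquad\int_{\R^n}U_\mu^{p^*-1}=C\mu,\qquad|\na U_\mu|^{p-1}\le C\mu|x|^{1-n}.
\end{equation}
Since $q_c>\frac{n(p-1)}{n-1}$, the following integrals converge, and scaling gives
\begin{equation}\label{U2}
\int_{\R^n}|\na U_\mu|^{q_c}=C\mu,\qquad\int_{\R^n}|\na U_\mu|^q=C\mu^{1-\theta}\quad\text{if }q\ge q_c .
\end{equation}
For $R>0$ we set
\[
\mu=t^{p-1}R^{n-1},\qquad\Theta(R)=R+\frac{\ba}{t\mu}\int_{B_R(0)}|\na U_\mu|^q .
\]

\begin{Lemma}\label{energy}
For every $N>0$ there is $\Theta_0=\Theta_0(N,n,p,q,\de,\Om)>0$ with the following property. If $\la<\La^*$, $\ba\le Nt^{p-q}$ and $\Theta(R)\le\Theta_0$ for some $R>0$, then $(P_\la)$ has at least two solutions.
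\end{Lemma}

\begin{proof}
Here the constants may depend on $N$. Write $u=u_\la$. Since $g(t)\le Ct^{p-1}$, Lemma \ref{minimal}(ii), Proposition \ref{locmin} and the equation tested with $u$ give
\begin{equation}\label{ubound}
t\le C,\qquad\|u\|\le Ct,\qquad\int\big(G(|\na u|)+u^{p^*}\big)\le Ct^p .
\end{equation}
Fix a ball $B$ whose double is compactly contained in $\Om$, and take $\Theta_0$ smaller than its radius. For $y\in B$ let
\[
\phi=\big(U_\mu(\cdot-y)-k\big)_+,
\]
where $k$ is the value of $U_\mu$ on $\pa B_R(0)$. By \eqref{U1}, $k\le CtR$ and
\begin{equation}\label{phi1}
\int|\na\phi|^p\le S^{n/p},\qquad\int|\na\phi|^{p-1}\le C\mu R,\qquad\int\phi^{p^*}\ge S^{n/p}-Ct\mu R .
\end{equation}
The last bound uses $(U_\mu-k)_+^{p^*}\ge U_\mu^{p^*}-p^*kU_\mu^{p^*-1}$. Also $\mu k\le CR^n$, so for small $\Theta_0$
\begin{equation}\label{phi2}
\int\phi^{p^*-1}=\mu\int_{\R^n}(U-\mu k)_+^{p^*-1}\ge c\mu .
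\end{equation}
We choose the centre $y$ by averaging. Let
\[
\mathcal E(y)=\int_{B_R(y)}\big(|\na u||\na\phi|^{p-1}+G(|\na u|)+u^{p^*}\big).
\]
By Fubini's theorem, \eqref{ubound} and \eqref{phi1}, we have $\int_B\mathcal E(y)\,dy\le C(t\mu R+t^pR^n)$. Since $t^pR^n=t\mu R$, there is $y\in B$ with $\mathcal E(y)\le Ct\mu R$.

Let $j(s)=s^p/p-s^{p^*}/p^*$, whose maximum on $[0,\infty)$ is $j(1)=1/n$. Fix $s_0>1$ with $j(s_0)<0$. In $B_R(y)$ we have $u\ge ct$, and we use there the elementary inequalities
\begin{gather*}
G(|\xi+\zeta|)\le\tfrac1p|\zeta|^p+C\big(\ba|\zeta|^q+|\xi||\zeta|^{p-1}+G(|\xi|)\big),\\
(u+s\phi)^{p^*}\ge(s\phi)^{p^*}+p^*u\,(s\phi)^{p^*-1},
\end{gather*}
with $\xi=\na u$ and $\zeta=s\na\phi$. Since $\Psi(u+s\phi)\ge\Psi(u)$, estimates \eqref{phi1} and \eqref{phi2} give
\[
J(u+s\phi)-J(u)\le j(s)S^{n/p}+t\mu\big(C\Theta(R)-cs^{p^*-1}\big)\qquad\text{for }0\le s\le s_0 .
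\]
If $\Theta_0$ is small, the last term is negative for $s\ge\frac12$, and it is less than $\Sigma-j(\frac12)S^{n/p}$ for $s\le\frac12$. Hence the segment from $u$ to $u+s_0\phi$ lies in $\mathcal W$, and $J(u+s_0\phi)<J(u)$. By Proposition \ref{well} there is a second solution.
\end{proof}

\textbf{Proof of Theorem \ref{thm1}:}
Fix $\la\in(0,\La^*)$ and $N>\ba t^{q-p}$. If $\ba=0$, then $\Theta(R)=R$. If $q<q_c$, H\"older's inequality and \eqref{U2} give
\[
\int_{B_R(0)}|\na U_\mu|^q\le C\mu^{q/q_c}R^{n(1-q/q_c)}=C\mu\,(t^{1-p}R)^{1-q/q_c}.
\]
In both cases $\Theta(R)\to0$ as $R\to0$, and Lemma \ref{energy} applies.\qed

\textbf{Proof of Theorem \ref{thm4}(i):}
Put $\tau=\la^{1/(p-1+\de)}$ and $\e=C_*^{-1/\kappa}$, so that $\ba\le\e\tau^\sigma$. By Lemma \ref{minimal}, $\tau\le C$. Since $\sigma\ge1>p-q$, we get $\ba\le C\e\tau^{p-q}$. For small $\e$ it follows that
\[
(\tau/2)^\de g(\tau/2)\le(2^{1-p-\de}+C\e)\la<\la,
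\]
that is, $t>\tau/2$. Thus $\ba\le C\e t^\sigma$, and $\ba\le t^{p-q}$ if $\e$ is small. By \eqref{U2},
\[
\Theta(R)\le R+C\ba t^{-1}\mu^{-\theta}\le R+C\e R^{-(n-1)\theta}.
\]
We apply Lemma \ref{energy} with $N=1$, taking $R=\Theta_0/2$ and then $\e$ small.\qed

\subsection{Parameters near $\La^*$, and annuli}

\textbf{Proof of Theorem \ref{thm3}:}
Suppose that $\la\in[\La^*/2,\La^*)$ and that $u_\la$ is the only solution of $(P_\la)$. The constants below may depend on $\ba$ but not on $\la$, since $t$ stays in a compact subset of $(0,\infty)$.

By \eqref{AR} there is $R_1$ such that $\langle J'(v),v\rangle\le-1$ whenever $\|v\|\ge R_1$ and $J(v)<\Sigma$. Recall that $J<\Sigma$ on $\mathcal W$. If $v\in\mathcal W$ and $\|v\|\ge R_1$, it follows that $J(sv)\le J(v)-\log s$ for all $s\ge1$. This ray lies in $\mathcal W$, which contradicts Proposition \ref{well}. Hence $\|v\|\le R_1$ on $\ov{\mathcal W}$.

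By \eqref{Psi} there is $\e>0$, independent of $\la$, such that $|J_{\la+\e}-J|\le\Sigma/3$ on $\ov{\mathcal W}$. Since $J=J(u_\la)+\Sigma$ on $\pa\mathcal W$, we obtain
\[
-\infty<\inf_{\ov{\mathcal W}}J_{\la+\e}<\inf_{\pa\mathcal W}J_{\la+\e}.
\]
Ekeland's principle gives a Palais--Smale sequence of $J_{\la+\e}$, and Lemma \ref{PS} gives a solution of $(P_{\la+\e})$. Therefore $\la\le\La^*-\e$. The first assertion follows with $\la_1=\max\{\La^*/2,\La^*-\e\}$.

Now let $\Om$ be an annulus and $\la\in(0,\La^*)$. If $u_\la$ is the only solution, it is radial. Restrict $J$ to the radial functions. Critical points of the restriction are critical points of $J$, as one sees by averaging test functions over rotations. The radial subspace embeds compactly in $L^{p^*}(\Om)$, so $l=0$ in the proof of Lemma \ref{PS}, whatever the level. The proof of Proposition \ref{well} then shows that $J\ge J(u_\la)$ on all radial functions. This is false, because $J(su_\la)\to-\infty$ as $s\to\infty$.\qed

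\section{Uniqueness results}

In this section $q\ge q_c$, $\Om$ is star-shaped and $0<\ba\le\bar\ba$. Constants may also depend on $\bar\ba$.

\subsection{Three estimates}

The first estimate bounds a solution in terms of the $L^q$ norm of its gradient, with the exponent $qp^*/p=p^*-1+\theta$. This exceeds the Sobolev exponent of $q$. The choice of radius in the proof is in the spirit of Hedberg \cite{Hed}.

\begin{Lemma}\label{maximal}
There are $c_1,C>0$ such that every solution $u$ of $(P_\la)$ satisfies
\[
\int_{\{u>1\}}u^{p^*-1+\theta}\le C\int_{\{|\na u|>c_1\}}|\na u|^q .
\]
\end{Lemma}

\begin{proof}
Extend $u$ by zero to a Lipschitz function on $\R^n$. Let $\mathcal M$ be the centred maximal operator, $s=\max\{1,p-1\}<q$ and $Y=(\mathcal M|\na u|^s)^{1/s}$. Integration along segments gives
\begin{equation}\label{osc}
\fint_{B_r(x)}|u-u(x)|\le rY(x)\qquad\text{for all }r>0 .
\end{equation}
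There is $c_\Om\in(0,1)$ such that $|B_{4r}(x)\setminus\Om|\ge c_\Om|B_{4r}|$ whenever $x\in\Om$ and $B_{2r}(x)\not\subset\Om$.

Fix $x\in\Om$ and take $r=c_\Om u(x)/(8Y(x))$. Then $B_{2r}(x)\subset\Om$, since otherwise \eqref{osc} on $B_{4r}(x)$ would give $c_\Om u(x)\le c_\Om u(x)/2$. By \eqref{osc} and Chebyshev's inequality, $u\ge u(x)/2$ on at least half of $B_r(x)$. We test $\LL u\ge u^{p^*-1}$ with a cut-off function for $B_r(x)$ in $B_{2r}(x)$ and use H\"older's inequality:
\[
u(x)^{p^*-1}\le\frac Cr\fint_{B_{2r}(x)}g(|\na u|)\le\frac Cr\,g(Y(x)).
\]
Thus $u^{p^*}\le CYg(Y)$ in $\Om$. On $\{u>1\}$ this forces $Y\ge2c_1$ for some $c_1>0$, and then $u^{p^*}\le CY^p$.

Let $Y_1=\big(\mathcal M(|\na u|^s\chi_{\{|\na u|>c_1\}})\big)^{1/s}$. Since $Y\le c_1+Y_1$, we have $u^{qp^*/p}\le CY_1^q$ on $\{u>1\}$. The maximal theorem in $L^{q/s}(\R^n)$ completes the proof.
\end{proof}

From now on $t\le t_0$, $v_0$ is the minimal solution given by Lemma \ref{minimal}, and $v=u/t$ is a solution of $(\tilde P_t)$ different from $v_0$. We set
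\[
w=v-v_0\ge0,\qquad a=|\na v_0|,\qquad b=|\na w|,\qquad m=\om\int\big(v^{p^*-1}-v_0^{p^*-1}\big)>0 .
\]
Recall that $v_0\le Cd$ and $a\le C$. The monotonicity inequalities for the $p$-Laplacian and the $q$-Laplacian give
\begin{equation}\label{mono}
E:=\big(A_t(\na v)-A_t(\na v_0)\big)\cdot\na w\ge c\,\frac{g_t(a+b)}{a+b}\,b^2 .
\end{equation}
Our aim is the contradiction $m\le o(1)\,m$. Since $m$ may be arbitrarily small, we need bounds that are linear in $m$.

\begin{Lemma}\label{linear}
The following estimates hold:
\begin{gather}
\int_{\{w\le k\}}E\le km\quad(k>0),\qquad\qquad\int_{\{w>k\}}d^{-\de}\le\frac{Cm}k\quad(0<k\le1),\label{L1}\\
\int_{\{w\le1\}}\big(v^{1-\de}-v_0^{1-\de}\big)+\int_{\{w\le1\}}\big(v^{p^*-1}-v_0^{p^*-1}\big)\le Cm,\label{L2}\\
\int_{\{w\le1\}}g_t(a)\,b\le Cm.\label{L3}
\end{gather}
In particular, $|\{w>k\}|\le Cm/k$ for $0<k\le1$.
\end{Lemma}

\begin{proof}
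Testing the difference of the two equations with $\min\{w,k\}$ gives
\[
\int_{\{w\le k\}}E+\int\big(v_0^{-\de}-v^{-\de}\big)\min\{w,k\}\le km .
\]
This proves the first bound in \eqref{L1}. Dividing by $k$ and letting $k\to0$, we also get
\[
\int\big(v_0^{-\de}-v^{-\de}\big)\le m .
\]
If $k\le1$, then $v\ge(1+ck)v_0$ on $\{w>k\}$, so the integrand is at least $ckd^{-\de}$ there. This gives the second bound in \eqref{L1}. On $\{w\le1\}$ we have $v\le C$, and Cauchy's mean value theorem gives $v^s-v_0^s\le C_s(v_0^{-\de}-v^{-\de})$ for each $s>0$. This proves \eqref{L2}.

We turn to \eqref{L3}. Distinguishing the cases $b\le a$ and $b>a$ in \eqref{mono}, we find $g_t(a)b\le C(aE)^{1/2}+CE$. Hence, for $0<k\le1$,
\begin{equation}\label{Xk}
X_k:=\int_{\{k/2<w\le k\}}g_t(a)\,b\le C(km)^{1/2}\Big(\int_{\{w>k/2\}}a\Big)^{1/2}+Ckm .
\end{equation}
In particular $X_k\le Cm$. To sum over dyadic $k$ we need a better bound. We claim that, for some $\vartheta>0$,
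\begin{equation}\label{gain}
\int_{\{w>k\}}a\le C\min\big\{1,(m/k)^{1+\vartheta}\big\}\qquad\text{for }0<k\le1 .
\end{equation}
We may assume $m\le k$. For $\tau\in(0,1]$ let $Z=\{a\ge\tau,\ d\ge\tau\}$. By \eqref{L1},
\begin{equation}\label{offZ}
\int_{\{w>k\}\setminus Z}a\le C(\tau+\tau^\de)\frac mk .
\end{equation}
By \eqref{reg}, $a\ge\tau/2$ within distance $\varrho=c\tau^{1+1/\al}$ of $Z$. Put
\[
\eta=\big(1-\dist(\cdot,Z)/\varrho\big)_+,\qquad\psi=\min\{(w-k/2)_+,k/2\},
\]
with $\eta=0$ if $Z$ is empty. The Sobolev inequality in $W^{1,1}_0(\Om)$, applied to $\eta\psi$, gives
\[
k\,|Z\cap\{w>k\}|^{\frac{n-1}n}\le C\tau^{1-p}X_k+C\varrho^{-1}k\,|\{w>k/2\}|\le C\tau^{-N}m,
\]
where $N=\max\{p-1,1+1/\al\}$. Choose $\tau=(m/k)^{1/(2nN)}$. Then
\[
|Z\cap\{w>k\}|\le C(m/k)^{\frac{2n-1}{2n-2}}.
\]
Together with \eqref{offZ}, this proves \eqref{gain} with $\vartheta=\de/(2nN)$.

Inserting \eqref{gain} in \eqref{Xk}, we obtain
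\[
X_k\le Cm\min\big\{(k/m)^{1/2},(m/k)^{\vartheta/2}\big\}+Ckm .
\]
The sum over $k=1,\frac12,\frac14,\dots$ is at most $Cm$. Since $b=0$ a.e. on $\{w=0\}$, \eqref{L3} follows.
\end{proof}

Fix a uniform constant $L\ge2\sup a$, and set
\[
Q=\int_{\{|\na v|>L\}}|\na v|^q,\qquad H_t(s)=sg_t(s)-G_t(s)=(1-\ga)\frac{p-1}ps^p+\ga\frac{q-1}qs^q .
\]
Identity \eqref{Poh} below is the Pohozaev identity; compare \cite{DMS,HPS}. We include its proof because the reaction is singular.

\begin{Lemma}\label{poho}
Every solution $z$ of $(\tilde P_t)$ satisfies
\begin{equation}\label{Poh}
\Big(\frac nq-\frac np\Big)\ga\int|\na z|^q+\int_{\pa\Om}H_t(|\na z|)\,x\cdot\nu=\Big(\frac n{1-\de}-\frac n{p^*}\Big)\int z^{1-\de}.
\end{equation}
Moreover,
\begin{equation}\label{Qest}
\ga Q\le Cm+C\int_{\{w>1\}}v^{1-\de}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $F(s)=s^{1-\de}/(1-\de)+\om s^{p^*}/p^*$. The function $z$ minimizes the convex functional $\phi\mapsto\int G_t(|\na\phi|)-\int F'(z)\phi$. Comparing it with $z(x+sX(x))$, where $X\in C_c^\infty(\Om;\R^n)$, and differentiating at $s=0$, we get
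\[
\int\Big(\sum_{i,j}A_t^i(\na z)\,\pa_iX^j\,\pa_jz-G_t(|\na z|)\dv X\Big)=-\int F(z)\dv X .
\]
Take $X=\zeta(d/\e)x$, where $\zeta$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Since $z\in C^1(\ov\Om)$ and $z=0$ on $\pa\Om$, letting $\e\to0$ gives
\[
\int\big(nG_t(|\na z|)-A_t(\na z)\cdot\na z\big)+\int_{\pa\Om}H_t(|\na z|)\,x\cdot\nu=n\int F(z).
\]
Subtracting $n/p^*$ times the identity $\int A_t(\na z)\cdot\na z=\int zF'(z)$ yields \eqref{Poh}.

Since $v\ge v_0\ge0$ and both vanish on $\pa\Om$, we have $|\na v|\ge|\na v_0|$ on $\pa\Om$. Subtracting the identities for $v$ and $v_0$, and using $x\cdot\nu\ge0$ and \eqref{L2}, we get
\[
\int\ga\big(|\na v|^q-a^q\big)\le C\int\big(v^{1-\de}-v_0^{1-\de}\big)\le Cm+C\int_{\{w>1\}}v^{1-\de}.
\]
On $\{|\na v|>L\}$ the first integrand is at least $\frac\ga2|\na v|^q$. On the rest of $\Om$ we bound it below by $-q\ga a^{q-1}b\ge-qg_t(a)b$ where $w\le1$, and by $-C$ where $w>1$. Now \eqref{Qest} follows from \eqref{L3} and $|\{w>1\}|\le Cm$.
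\end{proof}

\subsection{Nonexistence of a second solution}

Decrease $t_0$ so that $t_0\le1$ and $t_0L\le c_1$. Then $\{|\na u|>c_1\}\subset\{|\na v|>L\}$. Lemma \ref{maximal} and \eqref{L2} give
\begin{equation}\label{key}
\int_{\{u>1\}}u^{p^*-1+\theta}\le Ct^qQ,\qquad\quad m\le Ct^{p^*-p}m+\om\int_{\{w>1\}}v^{p^*-1}.
\end{equation}

\begin{Proposition}\label{uniq1}
There is $t_1>0$ such that $(P_\la)$ has exactly one solution whenever $t\le t_1$ and $t^{p-q}\le\ba\le\bar\ba$.
\end{Proposition}

\begin{proof}
Here $\ga\ge\frac12$. Suppose that a second solution $v$ exists. We have $|\{w>1\}|\le Cm$ and $b\le|\na v|+C$. Hence Poincar\'e's inequality for $(w-1)_+$ gives
\[
\int_{\{w>1\}}v^q\le Cm+C\int_{\{w>1\}}b^q\le C(m+Q).
\]
Using $v^{1-\de}\le\e v^q+C_\e$ in \eqref{Qest}, with $\e$ small, we deduce
\[
Q+\int_{\{w>1\}}v^q\le Cm .
\]
Note that $t^q/g(t)\le t^{q-p+1}$. On $\{w>1,\ u\le1\}$ we have $1<v\le1/t$, so
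\[
\om v^{p^*-1}\le\om\max\{1,t^{q+1-p^*}\}\,v^q\le\big(t^{p^*-p}+t^{q-p+1}\big)v^q .
\]
On $\{u>1\}$ we use $\theta\ge0$ and \eqref{key}:
\[
\om\int_{\{u>1\}}v^{p^*-1}=\frac1{g(t)}\int_{\{u>1\}}u^{p^*-1}\le Ct^{q-p+1}Q .
\]
The second inequality in \eqref{key} now gives $m\le C(t^{p^*-p}+t^{q-p+1})m$. Since $m>0$ and $q-p+1\ge p/n$, this is impossible for small $t$.
\end{proof}

\begin{Proposition}\label{uniq2}
Let $\Om$ be strictly star-shaped and $1-\de<\ell:=\frac{n(p-1)}{n-p}$. There is $c_2>0$ such that $(P_\la)$ has exactly one solution whenever $\ba\le\min\{1,t^{p-q}\}$ and $t^\sigma\le c_2\ba$.
\end{Proposition}

\begin{proof}
Here $\ga\le\frac12$, and $t$ is small if $c_2$ is small. Suppose that a second solution $v$ exists. By \eqref{mono}, $b^p\le C(E+1)$. For $k\ge1$, the Sobolev inequality for $\min\{(w-1)_+,k\}$ and \eqref{L1} give $k^p|\{w>2k\}|^{p/p^*}\le Ckm$. That is,
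\begin{equation}\label{tail}
|\{w>2k\}|\le Cm^{\frac n{n-p}}k^{-\ell}\qquad\text{for }k\ge1 .
\end{equation}
We first bound $m$. Integrating \eqref{tail} against $k^{-\de}$ over $k\ge(1+m)^{1/(p-1)}$ yields
\[
\int v^{1-\de}\le C(1+m)^{\frac{1-\de}{p-1}}.
\]
By \eqref{Poh} and strict star-shapedness, $\int_{\pa\Om}|\na v|^p$ obeys the same bound. Integrating the equation over $\Om$, we find
\[
m\le\int_{\pa\Om}g_t(|\na v|)\le C+C\Big(\int_{\pa\Om}|\na v|^p\Big)^{\frac{p-1}p}\le C(1+m)^{\frac{1-\de}p}.
\]
Hence $m\le C$. By \eqref{tail} and Lemma \ref{linear}, it follows that $|\{w>k\}|\le Cmk^{-\ell}$ for all $k\ge1$. Since $v\le Cw$ on $\{w>1\}$ and $\ell>1-\de$, estimate \eqref{Qest} gives $\ga Q\le Cm$.

Let $\e\in(0,1)$ and $k_1=\e t^{-p}$, and assume $t^{p-1}\le\e$. Since $p^*-1-\ell=\frac p{n-p}$ and $\om\le t^{p^2/(n-p)}$, we have
\[
\om\int_{\{1<w\le k_1\}}v^{p^*-1}\le C\om m\,k_1^{\frac p{n-p}}\le C\e^{\frac p{n-p}}m .
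\]
On $\{w>k_1\}$ we have $u>\e t^{1-p}\ge1$. By \eqref{key} and the identity $\ga g(t)=\ba t^{q-1}$,
\[
\om\int_{\{w>k_1\}}v^{p^*-1}\le C(\e t^{1-p})^{-\theta}\frac{t^q}{g(t)}\,Q\le C\e^{-\theta}\frac{t^\sigma}\ba\,m .
\]
Therefore $m\le C\big(t^{p^*-p}+\e^{p/(n-p)}+c_2\e^{-\theta}\big)m$. Choosing first $\e$ and then $c_2$ small gives a contradiction.
\end{proof}

\textbf{Proof of Theorem \ref{thm2}:}
For fixed $\ba>0$ we have $t\to0$ as $\la\to0$. Apply Proposition \ref{uniq1} with $\bar\ba=\ba$.\qed

\textbf{Proof of Theorem \ref{thm4}(ii):}
Since $t^{p-1+\de}\le\la\le c_*\ba^\kappa$, we have $t^\sigma\le c_*^{1/\kappa}\ba\le c_*^{1/\kappa}$. For small $c_*$, Proposition \ref{uniq1} with $\bar\ba=1$ applies if $\ba\ge t^{p-q}$, and Proposition \ref{uniq2} applies otherwise.\qed

\subsection{Final remarks and open questions}

(i) For $q\ge q_c$ and star-shaped $\Om$, we have not proved that a single value of $\la$ separates uniqueness from multiplicity. Under the hypotheses of Theorem \ref{thm4}(ii), every change between the two takes place in $[c_*\ba^\kappa,C_*\ba^\kappa]$.

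(ii) If $1-\de\ge\frac{n(p-1)}{n-p}$, Theorems \ref{thm2}, \ref{thm3} and \ref{thm4}(i) still apply, but we do not claim that the exponent $\kappa$ is optimal.

(iii) It would be interesting to know whether Theorem \ref{thm2} has a counterpart for the mixed local-nonlocal problems of \cite{BBD,BV,DP}.

\end{document}
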